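\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2019}
\usepackage{stmaryrd}

\title{Compiling Petri Net Mutual Reachability by Counting and Rounding}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Mutual Reachability by Counting and Rounding}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Concurrency}
\keywords{Petri nets, mutual reachability, Presburger arithmetic}
\nolinenumbers
\hideLIPIcs

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\eqdef}{\stackrel{\textrm{\normalfont\tiny def}}{=}}
\newcommand{\normi}[1]{\|#1\|_\infty}
\newcommand{\crochet}[1]{\llbracket #1\rrbracket}
\newcommand{\spanned}[1]{\langle #1\rangle}
\newcommand{\reach}{\xrightarrow{A^*}}
\newcommand{\mutual}{\stackrel{A^*}{\longleftrightarrow}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
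Petri nets describe concurrent systems by means of counters. Their reachability problem is not primitive recursive, but asking whether two configurations can reach each other is much easier. In 2022, Leroux showed that this mutual reachability relation, for a net with $d$ counters, is a doubly exponential disjunction of systems of $O(d)$ linear constraints of exponential size. We give a short, self-contained proof of this theorem. Counting the states of a projected graph replaces the extractors of the original proof, and rounding along a segment replaces the Steinitz lemma. The bounds improve as well: the constants are at most $(3dm)^{(d+4)^{d+1}}$, where $m$ bounds the actions, and the disjuncts can be recognized in exponential space.
\end{abstract}

\section{Introduction}
A Petri net is a finite set of actions that remove and add tokens on $d$ counters. Many verification questions about concurrent systems amount to asking whether one configuration of such a net leads to another. This reachability problem is Ackermann-complete~\cite{LS19,CO21,Leroux21}.

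\medskip

Some of its variants are far cheaper. Coverability, where the target only has to be matched or exceeded, is complete for exponential space~\cite{Lipton76,Rackoff78}. So is mutual reachability, where a run is required in each direction~\cite{Leroux13}. Moreover, the distance between two mutually reachable configurations is at most linear in their difference~\cite{Leroux19}.

\medskip

The mutual reachability relation is definable in Presburger arithmetic. Ganardi et al.~\cite{GMPSZ22} obtained a description of tower size, and Leroux~\cite{Leroux22} a quantifier-free formula of doubly exponential size. Leroux's proof, the only one we know of, has three stages. It finds the small counters of a strongly connected component by running \emph{extractors} along an infinite execution. It then builds runs by combining two corollaries of the Steinitz lemma with Pottier's bound on minimal solutions and Euler's lemma. Finally, it assembles the formula from Hermite normal forms, bases of upward-closed sets, and a linear program that recognizes reversible graphs.

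\medskip

\textbf{Contribution}.
We prove Leroux's theorem in full (\cref{thm:main}), with smaller constants and a smaller space bound. We keep his plan: treat some counters as a finite control, pump the others up, move inside a lattice, and pump down. Each stage becomes simpler.
\begin{itemize}
\item The control is a largest set of counters on which the component takes \emph{few} values, whether or not these values are small. Every larger set has many values, so a short path makes one more counter large (\cref{lem:pump}). No extractor or infinite execution is needed.
\item Moves inside the lattice are spread evenly in time, which keeps the run near a segment (\cref{lem:round}). One use of Cramer's rule provides the moves (\cref{lem:cycle}). The lemmas of Steinitz, Pottier and Euler are not needed.
\item A disjunct is justified by a few vectors and short runs between them. No graph is enumerated or tested for reversibility. This also lowers the space needed to recognize a disjunct from doubly to singly exponential.
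\end{itemize}
Besides elementary algebra, we use only Carathéodory's theorem for cones and, for the space bound, Savitch's theorem and the polynomial-time solvability of linear equations over $\setZ$.

Several ideas are borrowed. The induction of \cref{lem:pump} is Rackoff's~\cite{Rackoff78}. It is already run on projections of a strongly connected graph, with extractors, in~\cite[Section~9]{Leroux13}; our change is to put the thresholds on cardinalities. Unfoldings and their lattices are taken from~\cite{Leroux22}, as are the use of Carathéodory's theorem and the insertion of simple cycles in a cycle through all states. Following a segment with short cycles is the zigzag-free approach of Leroux and Sutre~\cite{LS04}, and proportional interleaving is folklore. The bound $d!M^d$ of \cref{lem:lattice} also appears in Jančar, Leroux and Valůšek~\cite{JLV26}.

\medskip

\textbf{Outline}.
\cref{part:tools} deals with lattices and words of actions. \cref{part:overview} derives the theorem from two lemmas on unfoldings, which are proved in \cref{part:cycle} and \cref{part:pump}. \cref{part:conclusion} closes with an open question.

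\part{Compiling in Presburger}\label{part:tools}
This part shows how to write a lattice with $d$ constraints, and how to turn membership in a lattice into a run.

We fix $d\geq 1$. Order, minimum and absolute value act componentwise on vectors, and a number used in place of a vector stands for the constant vector. We write $\normi{\cdot}$ for the largest absolute value of an integer occurring in a vector, a tuple or a set.

\section{Lattices}
A \emph{lattice} is a subgroup of $\setZ^d$, and $\spanned{\vec{X}}$ is the lattice spanned by $\vec{X}\subseteq\setZ^d$. A \emph{representation} is a tuple $\gamma=((n_1,\vec{p}_1),\ldots,(n_d,\vec{p}_d))$ of pairs in $\setN\times\setZ^d$. It represents the lattice
$$\crochet{\gamma}\eqdef\{\vec{x}\in\setZ^d\mid \vec{p}_i\cdot\vec{x}\in n_i\setZ\text{ for all }i\}.$$
A pair with $n_i=0$ is thus an equation.

\begin{lemma}\label{lem:lattice}
Let $\vec{X}\subseteq\{-M,\ldots,M\}^d$ with $M\geq 1$, and let $N\eqdef d!M^d$. The lattice $\vec{L}\eqdef\spanned{\vec{X}}$ has a representation $\gamma$ with $\normi{\gamma}\leq N$, and it is spanned by at most $d+\log_2N$ vectors of $\vec{X}$.
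\end{lemma}
\begin{proof}
Let $k$ be the dimension of the rational span $\vec{W}$ of $\vec{X}$. Choose $k$ vectors of $\vec{X}$ and $k$ coordinates, say the first ones, that give a nonzero minor (the empty minor is $1$). The projection $\pi$ on these coordinates is injective on $\vec{W}$. Hence $\vec{x}\in\setZ^d$ is in $\vec{L}$ exactly when $\vec{x}\in\vec{W}$ and $\pi(\vec{x})\in\pi(\vec{L})$.

The first condition says that, for each $i>k$, the chosen vectors and $\vec{x}$ have a zero determinant on the coordinates $1,\ldots,k,i$. These are $d-k$ equations. Their coefficients are $k\times k$ minors up to sign, so they are bounded by $N$.

For the second condition, note that the projections of the chosen vectors span a subgroup of $\setZ^k$ of index at most $N$. So $\setZ^k/\pi(\vec{L})$ is an abelian group with $k$ generators and at most $N$ elements. It is therefore a product of $k$ cyclic groups, of orders $n_1,\ldots,n_k\in\{1,\ldots,N\}$. The image of $\pi(\vec{x})$ in the $i$th factor has the form $\vec{p}_i\cdot\vec{x}\bmod n_i$ with $0\leq\vec{p}_i\leq n_i-1$. This gives the other $k$ constraints.

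Finally, start from the chosen vectors and add vectors of $\vec{X}$ as long as this enlarges the lattice they span. Each addition at least halves the index of its projection in $\setZ^k$, so there are at most $\log_2N$ additions.
\end{proof}

Given a system of linear equations, one can decide in polynomial time whether it has an integer solution and, if it is homogeneous, compute a basis of its integer solutions~\cite[Section~5.3]{Schrijver86}. The system $\bigwedge_i\vec{p}_i\cdot\vec{x}=n_iz_i$ yields generators of $\crochet{\gamma}$ in this way. Hence, for a finite set $\vec{V}$, the equality $\crochet{\gamma}=\spanned{\vec{V}}$ is decidable in polynomial time, by testing both inclusions on generators.

\section{Words of Petri Net Actions}
Vectors of $\setN^d$ are called \emph{configurations}, and the indices $1,\ldots,d$ \emph{counters}. An \emph{action} is a pair $e=(\vec{e}_-,\vec{e}_+)$ of configurations, with \emph{displacement} $\Delta(e)\eqdef\vec{e}_+-\vec{e}_-$. A \emph{Petri net} is a finite set of actions. From now on we fix a Petri net $A$ and let $m\eqdef\max\{1,\normi{A}\}$.

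Let $\sigma=e_1\ldots e_k$ be a word in $A^*$, with displacement $\Delta(\sigma)\eqdef\sum_j\Delta(e_j)$. Counter $i$ \emph{enables} $\sigma$ from a vector $\vec{x}$ if
$$\vec{x}(i)+\Delta(e_1\ldots e_{j-1})(i)\geq(\vec{e}_j)_-(i)\qquad\text{for all }1\leq j\leq k.$$
This depends on $\vec{x}(i)$ only. For configurations $\vec{x},\vec{y}$, there is a \emph{run} $\vec{x}\xrightarrow{\sigma}\vec{y}$ if every counter enables $\sigma$ from $\vec{x}$ and $\vec{y}=\vec{x}+\Delta(\sigma)$. We write $\vec{x}\reach\vec{y}$ if this holds for some $\sigma\in A^*$. Runs are \emph{monotone}: adding the same configuration to both ends of a run gives a run. Since an action requires at most $m$ tokens on a counter and changes it by at most $m$, we also have:
\begin{equation}\label{eq:large}
\normi{\Delta(\sigma)}\leq m|\sigma|,\quad\text{and counter $i$ enables $\sigma$ from $\vec{x}$ whenever $\vec{x}(i)\geq m|\sigma|$.}
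\end{equation}

\begin{lemma}[Rounding]\label{lem:round}
Let $\vec{c}$ be a configuration and $\vec{V}\subseteq\setZ^d$ a finite set such that $\vec{c}\reach\vec{c}+\vec{g}$ and $\vec{c}\reach\vec{c}-\vec{g}$ for all $\vec{g}\in\vec{V}$. If $\vec{x},\vec{y}\geq\vec{c}+\sum_{\vec{g}\in\vec{V}}|\vec{g}|$ and $\vec{y}-\vec{x}\in\spanned{\vec{V}}$, then $\vec{x}\reach\vec{y}$.
\end{lemma}
\begin{proof}
List the vectors of $\vec{V}$ as $\vec{g}_1,\vec{g}_2,\ldots$, changing signs so that $\vec{y}-\vec{x}=\sum_jn_j\vec{g}_j$ with $n_j\in\setN$. Schedule the $n_j$ copies of $\vec{g}_j$ at the times $\frac{1}{n_j},\frac{2}{n_j},\ldots,1$. Add all the copies to $\vec{x}$ in chronological order, breaking ties arbitrarily. Just before an addition at time $\lambda$, the number of copies of $\vec{g}_j$ already added lies between $\lambda n_j-1$ and $\lambda n_j$. So the current vector is at least
$$(1-\lambda)\vec{x}+\lambda\vec{y}-\sum_j|\vec{g}_j|\;\geq\;\vec{c}.$$
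By monotonicity, every addition is performed by a run.
\end{proof}

\part{Paper Overview}\label{part:overview}
We write $\vec{x}\mutual\vec{y}$ when $\vec{x}\reach\vec{y}$ and $\vec{y}\reach\vec{x}$. The classes of this equivalence relation are called \emph{components}. In \cref{sec:unfoldings} we attach a finite graph to each component. In \cref{sec:witnesses} we use it to find witnesses of mutual reachability, and \cref{sec:compiling} collects them into a formula.

All bounds are expressed with the numbers
$$\rho_k\eqdef(3dm)^{(d+4)^k-1}\qquad\text{and}\qquad t\eqdef(3dm)^{(d+4)^{d+1}}.$$
They satisfy $\rho_0=1$, $\rho_{k+1}\geq(3dm\rho_k)^{d+3}$ and $t=3dm\rho_{d+1}$.

\section{Unfoldings}\label{sec:unfoldings}
Let $\vec{C}$ be a component. For a set $J$ of counters, we write $\vec{x}|_J$ for the restriction of $\vec{x}$ to $J$. The \emph{unfolding} $G_J$ is the graph, possibly infinite, whose set of states is $\vec{C}|_J\eqdef\{\vec{x}|_J\mid\vec{x}\in\vec{C}\}$. It has a transition $(\vec{x}|_J,e,\vec{y}|_J)$ for every step $\vec{x}\xrightarrow{e}\vec{y}$ with $\vec{x},\vec{y}\in\vec{C}$. The displacement of a path is that of its label. A \emph{cycle} is a closed path. It is \emph{simple} if it is nonempty and no state is repeated except at its two ends. Cutting out simple cycles one by one shows that the displacement of any cycle is a sum of displacements of simple cycles.

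A run between two configurations of $\vec{C}$ stays in $\vec{C}$, so it projects to a path of $G_J$. We use two properties.
\begin{description}
\item[(U1)] $G_J$ is strongly connected, and for every path there is a path back with the opposite displacement. Indeed, a transition coming from $\vec{x}\xrightarrow{e}\vec{y}$ is undone by the projection of a run from $\vec{y}$ to $\vec{x}$.
\item[(U2)] If $\sigma$ labels a path of $G_J$ from $\vec{x}|_J$, then every counter of $J$ enables $\sigma$ from $\vec{x}$, and the path ends in $(\vec{x}+\Delta(\sigma))|_J$. Moreover, $\sigma$ labels a path of $G_I$ from $\vec{x}|_I$ for every $I\subseteq J$. This is immediate from the definition.
\end{description}

Now let $I$ be \emph{a largest set of counters such that $G_I$ has at most $\rho_{|I|}$ states}. It exists because $G_\emptyset$ has one state. Let $n\eqdef|I|$, let $r\leq\rho_n$ be the number of states of $G_I$, and pick any state $q$. We set
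$$N\eqdef d!(rm)^d\qquad\text{and}\qquad K\eqdef(d+2)r^2N.$$
From $d!\leq d^d$ and $d+2\leq 3d$ we get $2mK+2m\rho_n\leq 8dm\rho_n^2(dm\rho_n)^d\leq(3dm\rho_n)^{d+2}$. Therefore
\begin{equation}\label{eq:step}
r\,(2mK+2m\rho_n)\leq\rho_{n+1}.
\end{equation}
In particular $2mK\leq\rho_{d+1}$. Since also $4m\rho_d\leq\rho_{d+1}$, we have
\begin{equation}\label{eq:t}
2mK+4m\rho_d\leq t.
\end{equation}
Finally, define two configurations $\vec{c}$ and $\vec{h}$ by
$$\vec{c}(i)\eqdef\vec{h}(i)\eqdef\min\{q(i),mK\}\ \text{ for }i\in I,\qquad \vec{c}(i)\eqdef mK,\ \ \vec{h}(i)\eqdef 2mK\ \text{ for }i\notin I.$$

The first lemma below supplies the moves required by \cref{lem:round}. The second one leads to the region where these moves can be used. Their proofs are in \cref{part:cycle} and \cref{part:pump}.

\begin{lemma}\label{lem:cycle}
If $\vec{g}$ is the displacement of a simple cycle of $G_I$, then both $\vec{g}$ and $-\vec{g}$ are displacements of cycles on $q$ of length at most $K$.
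\end{lemma}

\begin{lemma}\label{lem:pump}
For every $\vec{x}\in\vec{C}$, some word $u$ with $|u|\leq 2\rho_d$ labels a path of $G_I$ from $\vec{x}|_I$ to $q$ and satisfies $\min\{\vec{x},t\}\xrightarrow{u}\vec{a}'$ for a configuration $\vec{a}'\geq\vec{h}$.
\end{lemma}

\section{Witnesses of Mutual Reachability}\label{sec:witnesses}
A \emph{clause} is a tuple $(\vec{a},\vec{b},\vec{v},\gamma)$, where $\vec{a},\vec{b}\in\{0,\ldots,t\}^d$, $\vec{v}\in\{-t,\ldots,t\}^d$, and $\gamma$ is a representation with $\normi{\gamma}\leq t$. A pair $(\vec{x},\vec{y})$ \emph{satisfies} it if
$$\vec{x}\geq\vec{a}\ \wedge\ \vec{y}-\vec{x}-\vec{v}\in\crochet{\gamma}\ \wedge\ \vec{y}\geq\vec{b}.$$
This holds exactly when $(\vec{y},\vec{x})$ satisfies the \emph{mirror} clause $(\vec{b},\vec{a},-\vec{v},\gamma)$.

Write $\vec{x}\leadsto\vec{y}$ if there is a run of length at most $t$ from $\vec{x}$ to $\vec{y}$. A \emph{witness} for a clause consists of a configuration $\vec{c}\leq t$, a set $\vec{V}\subseteq\{-t,\ldots,t\}^d$ of at most $d+\log_2t$ vectors, and two configurations $\vec{a}',\vec{b}'$, such that:
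\begin{description}
\item[(W1)] $\spanned{\vec{V}}=\crochet{\gamma}$, and $\vec{c}\leadsto\vec{c}+\vec{g}$ and $\vec{c}\leadsto\vec{c}-\vec{g}$ for all $\vec{g}\in\vec{V}$;
\item[(W2)] $\vec{a}\leadsto\vec{a}'$, $\vec{b}'\leadsto\vec{b}$, and $\vec{a}',\vec{b}'\geq\vec{c}+\sum_{\vec{g}\in\vec{V}}|\vec{g}|$;
\item[(W3)] $(\vec{a}'-\vec{a})+(\vec{b}-\vec{b}')-\vec{v}\in\crochet{\gamma}$.
\end{description}

\begin{lemma}\label{lem:sound}
If $(\vec{x},\vec{y})$ satisfies a clause that has a witness, then $\vec{x}\reach\vec{y}$.
\end{lemma}
\begin{proof}
Let $\vec{x}'\eqdef\vec{a}'+(\vec{x}-\vec{a})$ and $\vec{y}'\eqdef\vec{b}'+(\vec{y}-\vec{b})$. By (W2) and monotonicity, $\vec{x}\reach\vec{x}'$ and $\vec{y}'\reach\vec{y}$. We have $\vec{x}'\geq\vec{a}'$ and $\vec{y}'\geq\vec{b}'$, and (W3) gives $\vec{y}'-\vec{x}'\in\crochet{\gamma}=\spanned{\vec{V}}$. So $\vec{x}'\reach\vec{y}'$ by \cref{lem:round}.
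\end{proof}

\begin{lemma}\label{lem:complete}
If $\vec{x}\mutual\vec{y}$, then $(\vec{x},\vec{y})$ satisfies a clause such that both the clause and its mirror have a witness.
\end{lemma}
\begin{proof}
We use the notation of \cref{sec:unfoldings} for the component $\vec{C}$ of $\vec{x}$ and $\vec{y}$. Let $\vec{L}$ be spanned by the displacements of the simple cycles of $G_I$. These have norm at most $rm$, and $\vec{L}$ contains the displacement of every cycle. \cref{lem:lattice} gives a representation $\gamma$ of $\vec{L}$ with $\normi{\gamma}\leq N$, and a set $\vec{V}$ of at most $d+\log_2N$ displacements of simple cycles that spans $\vec{L}$. As $rm\leq N\leq K$ and $mK\leq t$, the size conditions on $\gamma$, $\vec{V}$ and $\vec{c}$ hold.

Every counter $i$ enables from $\vec{c}$ every cycle on $q$ of length at most $K$. This follows from \eqref{eq:large} if $\vec{c}(i)=mK$, and from (U2) if $\vec{c}(i)=q(i)$. So \cref{lem:cycle} yields (W1). The vector $\sum_{\vec{g}\in\vec{V}}|\vec{g}|$ is zero on $I$ by (U2), and it is at most $(d+N)rm\leq mK$ elsewhere. Hence $\vec{h}\geq\vec{c}+\sum_{\vec{g}\in\vec{V}}|\vec{g}|$.

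Let $\vec{a}\eqdef\min\{\vec{x},t\}$ and $\vec{b}\eqdef\min\{\vec{y},t\}$. \cref{lem:pump} gives a run $\vec{a}\xrightarrow{u}\vec{a}'\geq\vec{h}$, where $u$ labels a path from $\vec{x}|_I$ to $q$. Swapping $\vec{e}_-$ and $\vec{e}_+$ in every action preserves the components and reverses the unfoldings, so we may keep $I$, $q$ and $\vec{h}$ for the swapped net. Applied to that net and to $\vec{y}$, the lemma gives a run $\vec{b}'\xrightarrow{w}\vec{b}$ of $A$ with $\vec{b}'\geq\vec{h}$, where $w$ labels a path from $q$ to $\vec{y}|_I$. Both words have length at most $2\rho_d\leq t$, so (W2) holds. Put $\vec{v}\eqdef\Delta(u)+\Delta(w)$. Then (W3) holds, and $\normi{\vec{v}}\leq 4m\rho_d\leq t$. Thus $(\vec{a},\vec{b},\vec{v},\gamma)$ is a clause with a witness.

Take a run $\vec{y}\xrightarrow{\sigma}\vec{x}$. The word $w\sigma u$ labels a cycle on $q$ with displacement $\vec{v}+\vec{x}-\vec{y}$. Hence $\vec{y}-\vec{x}-\vec{v}\in\vec{L}$, and $(\vec{x},\vec{y})$ satisfies the clause.

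Exchanging $\vec{x}$ and $\vec{y}$ gives a clause $(\vec{b},\vec{a},\vec{v}',\gamma)$ with a witness, where $\vec{v}'\equiv\vec{x}-\vec{y}\equiv-\vec{v}$ modulo $\vec{L}$. Since (W3) depends only on the class of $\vec{v}'$ modulo $\vec{L}$, this is also a witness for the mirror $(\vec{b},\vec{a},-\vec{v},\gamma)$.
\end{proof}

\section{Compiling in Presburger}\label{sec:compiling}
\begin{theorem}\label{thm:main}
Let $A$ be a Petri net with $d$ counters, let $m\eqdef\max\{1,\normi{A}\}$, and let $t\eqdef(3dm)^{(d+4)^{d+1}}$. There is a set $S_A$ of tuples $(\vec{a},\vec{b},\vec{v},\gamma)$, with $\vec{a},\vec{b}\in\{0,\ldots,t\}^d$, $\vec{v}\in\{-t,\ldots,t\}^d$ and $\gamma$ a representation with $\normi{\gamma}\leq t$, such that for all $\vec{x},\vec{y}\in\setN^d$:
$$\vec{x}\mutual\vec{y}\quad\Longleftrightarrow\quad\bigvee_{(\vec{a},\vec{b},\vec{v},\gamma)\in S_A}\vec{x}\geq\vec{a}\ \wedge\ \vec{y}-\vec{x}-\vec{v}\in\crochet{\gamma}\ \wedge\ \vec{y}\geq\vec{b}.$$
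Membership in $S_A$ is decidable in space polynomial in $\log t$.
\end{theorem}
\begin{proof}
Let $S_A$ be the set of clauses that have a witness and whose mirror has a witness. The equivalence follows from \cref{lem:sound} and \cref{lem:complete}.

To test whether a clause has a witness, guess $\vec{c}$, $\vec{V}$, $\vec{a}'$ and $\vec{b}'$. Condition (W2) forces $\vec{a}',\vec{b}'\leq(m+1)t$, and $d\leq\log_2t$, so the number of bits guessed is polynomial in $\log t$. The lattice conditions and the inequalities are checked in time polynomial in $\log t$. Each run is guessed one action at a time, storing only the current configuration and the number of steps taken. Savitch's theorem~\cite{Savitch70}, by which nondeterministic space $f\geq\log$ is contained in deterministic space $O(f^2)$, completes the proof.
\end{proof}

The formula has at most $(2t+1)^{d^2+4d}$ disjuncts. Each consists of $3d$ constraints whose constants have $O(\log t)$ bits.

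\begin{remark}
The theorem of~\cite[Section~6]{Leroux22} is the same statement with $t$ replaced by $s\eqdef 2mb^{3d}(3db^dm)^d$, where $b\eqdef(3dm)^{(d+2)^{2d+1}}$, and with space $O(s)$ for membership. (There $m=\normi{A}$, which has to be positive.) From $(d+4)^2\leq(d+2)^3$ and $d+4\leq(d+2)^2$ we get $(d+4)^{d+1}\leq(d+2)^{2d+1}$, so $t\leq b\leq s$. Any polynomial in $\log t$ is therefore $O(s)$, and \cref{thm:main} implies that statement.
\end{remark}

\part{Proof of \cref{lem:cycle}}\label{part:cycle}
Let $\theta$ be a simple cycle of $G_I$ with displacement $\vec{g}$. By (U1) there is a cycle $\tau$ on $q$ that visits all the states and has length at most $r(r-1)$. Any cycle of $G_I$ can be inserted in $\tau$. In particular $\vec{z}\eqdef\Delta(\tau)+\vec{g}$ is the displacement of a cycle, and $\normi{\vec{z}}\leq r^2m$.

By (U1) again, $-\vec{z}$ is the displacement of a cycle, hence a sum of displacements of simple cycles. Carathéodory's theorem states that a non-negative combination of vectors is a non-negative combination of linearly independent ones among them~\cite[Chapter~7]{Schrijver86}. So $-\vec{z}$ is a non-negative combination of linearly independent vectors $\Delta(\theta_1),\ldots,\Delta(\theta_k)$, where $k\leq d$ and the $\theta_j$ are simple cycles. These vectors have norm at most $rm$. Cramer's rule, on $k$ coordinates where they have a nonzero minor, gives integers $1\leq\ell\leq N$ and $0\leq\ell_j\leq rN$ such that
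$$\ell\,\vec{z}+\sum_{j=1}^k\ell_j\,\Delta(\theta_j)=\vec{0}.$$
Insert in $\tau^\ell$ exactly $\ell_j$ copies of each $\theta_j$, and $\ell\pm1$ copies of $\theta$. The result is a cycle on $q$ with displacement $\pm\vec{g}$. Its length is at most
$$\ell r(r-1)+(\ell+1)r+dr^2N\;\leq\;(d+2)r^2N\;=\;K.$$
This proves \cref{lem:cycle}.

\part{Proof of \cref{lem:pump}}\label{part:pump}
We prove the following statement for every set of counters $J\supseteq I$, by induction on $k\eqdef|J|$.
\begin{quote}
For every $\vec{x}\in\vec{C}$, some word $u$ with $|u|\leq 2\rho_k$ labels a path of $G_I$ from $\vec{x}|_I$ to $q$, and every counter $j\in J$ enables $u$ from $\vec{x}$ and satisfies $\vec{x}(j)+\Delta(u)(j)\geq\vec{h}(j)$.
\end{quote}
If $J=I$, take a shortest path from $\vec{x}|_I$ to $q$. Its length is less than $r\leq\rho_n$, and (U2) applies since $q\geq\vec{h}|_I$.

\medskip

Suppose that $k>n$, and let $\beta\eqdef 2mK+2m\rho_{k-1}$. Call a state of $G_J$ \emph{low} if its values on $J\setminus I$ are all less than $\beta$. The number of low states is at most
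$$r\beta^{k-n}\leq\rho_k.$$
For $k=n+1$ this inequality is \eqref{eq:step}. For $k>n+1$, \eqref{eq:step} shows that $r$ and $2mK$ are at most $\rho_{k-1}$, so $r\beta^{k-n}\leq(3m\rho_{k-1})^{d+1}\leq\rho_k$.

By the maximality of $I$, the graph $G_J$ has more than $\rho_k$ states, so some state is not low. Since $G_J$ is strongly connected, there is a shortest path from $\vec{x}|_J$ to such a state. Let $u_1$ be its label. Its states before the last one are low and distinct, so $|u_1|\leq\rho_k$. It ends in $\vec{y}|_J$, where $\vec{y}\in\vec{C}$ and $\vec{y}(j)\geq\beta$ for some $j\in J\setminus I$.

Apply the induction hypothesis to $J\setminus\{j\}$ and $\vec{y}$. It gives a word $u_2$ with $|u_2|\leq 2\rho_{k-1}$. As $\vec{y}(j)\geq\vec{h}(j)+m|u_2|$, by \eqref{eq:large} counter $j$ also enables $u_2$ from $\vec{y}$ and ends with at least $\vec{h}(j)$. By (U2), $u_1$ labels a path of $G_I$ from $\vec{x}|_I$ to $\vec{y}|_I$, the counters of $J$ enable it from $\vec{x}$, and $\vec{x}+\Delta(u_1)$ agrees with $\vec{y}$ on $J$. So $u\eqdef u_1u_2$ is as required, with $|u|\leq\rho_k+2\rho_{k-1}\leq 2\rho_k$.

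\medskip

For $J=\{1,\ldots,d\}$ we obtain a run $\vec{x}\xrightarrow{u}\vec{x}+\Delta(u)\geq\vec{h}$ with $|u|\leq 2\rho_d$. By \eqref{eq:t} we have $t\geq\vec{h}(i)+m|u|$ for every $i$. So a counter that starts at $t$ also enables $u$ and ends with at least $\vec{h}(i)$. Hence $\vec{x}$ can be replaced by $\min\{\vec{x},t\}$, which proves \cref{lem:pump}.

\part{Conclusion}\label{part:conclusion}
The doubly exponential formula for mutual reachability follows from a count of states, one application of Cramer's rule, and a rounding argument. Counting values instead of bounding them also lowers the exponent from $(d+2)^{2d+1}$ to $(d+4)^{d+1}$. We have not addressed the additional results and the open problem of~\cite{Leroux22} on bottom configurations.

For coverability, the exponent in Rackoff's bound can be lowered to $2^{O(d)}$~\cite{KMSSW23}. Our proof loses a factor of order $d$ in the exponent for each counter, both in Cramer's rule and in the count of low states. We do not know whether \cref{thm:main} holds with $t=(3dm)^{2^{O(d)}}$.

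\end{document}
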